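# Optical alignment with guaranteed global convergence using dithered Strehl-ratio feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical tweezers can be aligned automatically by maximizing a measured Strehl ratio over the positions of the objectives and the shape of a deformable mirror. Existing searches of this kind are local, and can stop on a diffraction sidelobe. An exhaustive search over $m$ controls and a misalignment of size $R$ needs of order $R^m$ trials. Here, we prove that averaging the Strehl ratio over a Gaussian dither makes it strongly concave on a region that grows with the dither amplitude. This holds in diffraction theory, for a hard aperture and unknown smooth influence functions. Reducing the dither in stages then takes any correctable misalignment to a Strehl ratio of $1-\epsilon$. Up to logarithms, the number of noisy point-detector measurements is of order $R^4+1/\epsilon$, with a prefactor polynomial in $m$ and the smoothness and conditioning constants. If two reproducible controls steer the beam, all the others may be open-loop actuators with erratic step sizes. The count is then of order $R^4+1/\epsilon^2$, and $R^4$ drops to $R^2$ when photon noise is the only noise. We also prove that no algorithm can improve any of these exponents. The results are theoretical.

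## I. Introduction

Experiments with trapped atoms rely on diffraction-limited foci, and these depend on many coupled mechanical and optical controls. Hebbe Madhusudhana, Krzyzanowska and Boshier [1] automated their adjustment with a modified alternating minimization (AM) algorithm, which climbs the Strehl ratio along a fixed list of directions. They reached Strehl ratios between 0.8 and about 1 with up to 20 controls, despite noise and open-loop actuators. Their method starts from a manual coarse alignment and has no convergence proof.

Other automated methods use stochastic parallel gradient descent [2], reinforcement learning with imprecise motors [3], or a ray model followed by spiral and Nelder–Mead searches [4]. Their success from a poor start is established empirically. Booth [5] showed that $m+1$ pinhole measurements estimate $m$ small Zernike aberrations, and related the general search to sphere coverings. Covering a ball of radius $R$ by basins of fixed size takes of order $R^m$ trials.

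Large aberrations can also be corrected using the second moment of the spot [6,7], the low spatial frequencies of an image [8], or phase diversity [9]. These methods use an extended detector and characterized modes. The second-moment methods are derived in ray optics; in diffraction theory that moment diverges for a hard aperture. We know of no polynomial guarantee of global convergence for a point detector and unknown, overlapping modes.

Here, we give such a guarantee and show that its dependence on the misalignment and on the accuracy is optimal up to logarithms. The dither-based gradient estimate that we use is standard [2,10]. So is the gradual removal of smoothing, which Hazan, Levy and Shalev-Shwartz [11] analyzed by *assuming* that the smoothed objective has a suitable shape. The idea that a coarse metric widens the capture range appears in Refs. [6,8]. Our contributions are the proof that the dithered Strehl ratio is concave, the resulting guarantees, and the lower bounds. All proofs are in the Supplementary Information. We begin with the optical model.

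## II. Setup

The pupil $D$ is the unit disc. As in modal adaptive optics, the controls $x\in\mathbb R^m$ enter the pupil phase linearly:

$$\phi_x(r)=\eta(r)+(x-x^*)\cdot\psi(r).\tag{1}$$

The components of $\psi$ are the influence functions, $x^*$ is the aligned setting, and $\eta$ is the aberration that remains there. For two pupil points we write $\rho=|r-r'|$ and $\Delta f=f(r)-f(r')$.

The Strehl ratio at a fixed target point is

$$S(x)=\frac{\left|\int_D A\,e^{i\phi_x}\,dr\right|^2}{\left|\int_D A\,dr\right|^2}=\langle\cos\Delta\phi_x\rangle .\tag{2}$$

Here $A$ is the real pupil amplitude, and $\langle\cdot\rangle$ averages over $(r,r')$ with the probability density $W\propto A(r)\cdot A(r')$. We assume

$$
\begin{gathered}
\beta^{-1}\le\pi^2W\le\beta,\qquad |\Delta\psi|\le L\rho,\qquad|\Delta\eta|\le\Lambda_0\rho,\\
\kappa^{-1}\le\tfrac12\langle(v\cdot\Delta\psi)^2\rangle\le1\quad\text{for every unit vector }v,
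\end{gathered}\tag{3}
$$

with $L\ge1$. The initial setting is within a distance $R\ge1$ of $x^*$. The algorithms know these bounds, but not $A$, $\psi$, $\eta$ or $x^*$.

For orthonormal Zernike modes on a uniformly lit pupil, $\beta=\kappa=1$ and $L$ grows polynomially with $m$. The amplitude $A$ may also be a vector. An aplanatic objective rotates a linear polarization by at most its aperture angle, so $A(r)\cdot A(r')$ stays positive for $\mathrm{NA}<1/\sqrt2$ in vacuum. This includes the objectives of Ref. [1], which have $\mathrm{NA}=0.67$.

A *measurement* returns a number $Y$ with mean $S(x)$ and variance at most $\sigma^2+\gamma S(x)$. Measurements are independent given the settings. The two terms represent read noise and photon noise.

An actuator is *reproducible* if it executes its commands exactly. It is *open-loop* if each commanded step is multiplied by an unknown gain in $[1/\Gamma,\Gamma]$. This gain may change arbitrarily from one step to the next. For example, the forward and backward steps of 33 and 28 nm reported in Ref. [1] correspond to $\Gamma\approx1.09$.

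A *steering pair* consists of two reproducible controls with $\psi_1=r_1$ and $\psi_2=r_2$, such as the calibrated tip and tilt of a deformable mirror.

## III. The dithered algorithm

Adding search directions cannot make a local search globally convergent. Take a uniform pupil with $\eta=0$, the three controls $\psi=(r_1,r_2,|r|^2)$, and $u=x-x^*$. With $u_\perp^2=u_1^2+u_2^2$,

$$S=\left|\int_0^1e^{iu_3\tau}J_0(u_\perp\sqrt\tau)\,d\tau\right|^2=\frac{\sin^2(u_3/2)}{(u_3/2)^2}\left(1-\frac{u_\perp^2}{4}\right)+O(u_\perp^4).$$

This has a strict local maximum at $u_\perp=0$, $u_3\approx8.99$, where $S\approx0.047$. Every small step from that point lowers $S$.

We therefore change the function being climbed. Add to the controls a Gaussian dither $y$ with standard deviation $w$ in each dithered coordinate. Averaging Eq. (2) gives

$$F_w(x)=\mathbb E\,S(x+y)=\langle K\cos\Delta\phi_x\rangle .\tag{4}$$

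A *full dither* acts on all controls and has $K=e^{-w^2|\Delta\psi|^2/2}$. A *steering dither* acts only on a steering pair and has $K=e^{-w^2\rho^2/2}$.

Sidelobes arise from pairs of pupil points whose phase difference has wrapped. The factor $K$ suppresses these pairs, while nearby pairs still carry information about every mode.

**Theorem 1.**

(a) *Take a full dither and $\eta=0$. Put $n=\lceil2Lw\rceil$ and $\mu=1/(\kappa\beta^2n^4)$. Then $\nabla F_w(x^*)=0$, and*

$$-\nabla^2F_w(x)\succeq\mu I\quad\text{for}\quad|x-x^*|\le\frac{w}{\sqrt{8+\ln(1/\mu)}}.$$

(b) *Take a steering dither. Let $t\ge4$ be the least integer with $\beta^2\sum_{j\ge t}(j+1)^4e^{-j^2/2}\le1/4$. Then $\nabla^2F_w(x)$ is negative definite wherever $|\Delta\phi_x|\le(3w/2t)\rho$ throughout the pupil. For $w\ge1$, at such points,*

$$-\nabla^2F_w(x)\succeq\mu I,\qquad\mu=\frac1{135\,\kappa\beta^2w^4}.$$

*At every $x$, $\|\nabla^2F_w(x)\|\le H=4\beta L^2/w^4$.*

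For uniform illumination $t=4$. Steering the spot with an rms amplitude of $8/3$ times the largest ray displacement then makes the signal concave in all controls, however many there are.

### Optimization algorithm

The algorithm runs in stages $k=0,1,\dots$, with $R_k=2^{-k}R$. Each stage climbs $F_{w_k}$ and halves the bound on the distance to the optimum. The amplitude $w_k$ shrinks with $R_k$. The climbing rule depends on the hardware.

**Reproducible actuators.** At step $j=1,2,\dots$ of stage $k$, draw a full dither $y_j$ and measure $Y_j$ at $x^{(j)}+y_j$. Then set

$$x^{(j+1)}=\Pi_k\!\left[x^{(j)}+\frac{Y_j\,y_j}{(j+1)\,\mu_kw_k^2}\right].\tag{5}$$

Here $\mu_k$ is given by Theorem 1(a), and $\Pi_k$ projects onto the ball of radius $R_k$ around the starting point of the stage.

**Open-loop actuators.** A *reading* is an estimate of $F_w$, made by dithering the steering pair while the other controls stay fixed. A *sweep* with step $b$ does the following for each control in turn:

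1. Take a reading, command a step $+b$, and take a second reading.
2. If the second reading is larger, command $+2\Gamma^2b$. Otherwise command $-2\Gamma^2b$.

The second move dominates the first whatever the gains are. The net displacement therefore has the sign of the observed change, and no open-loop actuator has to return to an earlier position.

## IV. Alignment without open-loop actuators

In this case none of the influence functions needs to be known, and no steering pair is needed. Fix $\epsilon,p\in(0,1)$. Let $q$ be the least positive integer with

$$q^2\ge32+4\ln\!\left(\kappa\beta^2\lceil2LqR\rceil^4\right),$$

so that $q^2=O(\ln(2\kappa\beta LR))$. Run $k_{\max}=\lceil\log_2(R/\sqrt\epsilon)\rceil$ stages of Eq. (5). Stage $k$ uses the amplitude and number of steps

$$w_k=\max\left(qR_k,\frac1{2L}\right),\qquad J_k=\left\lceil\frac{4k_{\max}\,m(1+\sigma^2+\gamma)}{p\,\mu_k^2w_k^2R_k^2}\right\rceil.\tag{6}$$

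Throughout, $C$ and $c$ denote positive absolute constants.

**Theorem 2.** *Suppose that $\eta=0$ and all actuators are reproducible. From any start within distance $R$ of $x^*$, the algorithm ends with $S\ge1-\epsilon$ with probability at least $1-p$. The number of measurements is*

$$N\le C(1+\sigma^2+\gamma)\,m\kappa^2\beta^4\,\frac{k_{\max}}p\left(q^6L^8R^4+\frac{L^2}{\epsilon}\right).\tag{7}$$

Each measurement requires $O(m)$ arithmetic operations. The exponent of $R$ does not depend on the number of controls, because it is set by the two dimensions of the pupil. A dither of amplitude $w\sim R$ retains a fraction of at least about $R^{-2}$ of the pairs of pupil points. Resolving a signal of that size in fixed noise takes $R^4$ measurements.

## V. Alignment with open-loop actuators

We now assume a steering pair, let all other controls be open-loop, and allow a residual aberration. Define

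$$\chi=540\,\kappa\beta^3L^2,\qquad R_c=\frac1{12L\sqrt\chi}.$$

The number $\chi$ is the ratio $H/\mu$ in Theorem 1(b). Stage $k$ consists of $\lceil2880\,m^{3/2}\Gamma^5\chi^{3/2}\rceil$ sweeps with step

$$b_k=\frac{R_k}{720\,m^{3/2}\Gamma^5\chi}.\tag{8}$$

While $R_k>\max(R_c,4\chi\Lambda_0)$, we dither with $w_k=tR_k/R_c$. If $\Lambda_0\le R_c/(6\chi)$, we then continue without dither, and stop after the first undithered stage with $R_k\le\sqrt\epsilon$.

Readings are taken to an accuracy $Hb_k^2$. The value of $H$ comes from Theorem 1(b) in dithered stages, and $H=2$ in undithered ones.

**Theorem 3.** *For any start within distance $R$ of $x^*$ and any sequence of gains, the following hold with probability at least $1-p$.*

(a) *The dithered stages end within $\max(R_c,4\chi\Lambda_0)$ of $x^*$, a distance that does not depend on $R$.*

(b) *If $\Lambda_0\le R_c/(6\chi)$, the algorithm ends with $S\ge S(x^*)-\epsilon$.*

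*The number of measurements is*

$$N\le P\left[\sigma^2R^4+(1+\gamma)R^2+\frac{1+\sigma^2+\gamma}{\epsilon^2}\right]\ln\frac{2R}{\epsilon p},\tag{9}$$

*where $P$ is a fixed polynomial in $m,L,\kappa,\beta$ and $\Gamma$.*

The gain error need not be small, since any finite $\Gamma$ is allowed. If a camera is available, as in Ref. [1], the steering dither can be replaced by a Gaussian-weighted sum over pixels, which gives the same $F_w$.

## VI. Limits on any algorithm

The next result applies to all algorithms that use a point detector, including adaptive, randomized and learned ones. We take a uniform pupil and $\eta=0$, and we give the algorithm full knowledge of $\psi$.

**Theorem 4.** *Suppose an algorithm makes at most $N$ measurements and succeeds with probability at least $3/4$ for every admissible $x^*$ and every admissible sequence of gains.*

(a) *Let $\psi=(r_1,r_2,r_1^2,r_2^2,\sqrt2r_1r_2)$ and $R\ge100$, and let success mean $S\ge1/2$. Then*

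$$N\ge c\,\sigma^2R^4/\ln R$$

*for Gaussian noise of variance $\sigma^2$, and*

$$N\ge\gamma R^2/400$$

*for photon counting, where $Y/\gamma$ is Poisson with mean $S/\gamma$. Both bounds hold even if the algorithm may add any phase pattern to the pupil.*

(b) *Let $\psi=(r_1,r_2,|r|^2)$ with Gaussian noise, and let success mean $S\ge1-\epsilon$, where $\epsilon$ is below an absolute constant. Then*

$$N\ge c\,\sigma^2/\epsilon$$

*with reproducible actuators. If the focus actuator is open-loop, then*

$$N\ge c\,\sigma^2(1-1/\Gamma)^2/\epsilon^2.$$

At fixed $\sigma>0$, the exponents of $R$ and $\epsilon$ in Eqs. (7) and (9) are therefore optimal, the latter for any $\Gamma>1$. So is the $R^2$ in Eq. (9) when only photon noise is present. Even an ideal spatial light modulator cannot improve the scaling with $R$. A single open-loop focus stage, on the other hand, can change the cost of accuracy from $1/\epsilon$ to $1/\epsilon^2$.

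## VII. Conclusions

We have shown that alignment by Strehl-ratio feedback can be made globally convergent. It tolerates noisy measurements, unknown influence functions and the open-loop step errors that motivated Ref. [1]. The cost is polynomial, and its scaling with the misalignment and the accuracy is optimal up to logarithms. Since a point detector suffices, the method also applies to fiber coupling and to other signals of the form of Eq. (2).

The prefactors are large worst-case bounds, and we make no claim about running time on a particular apparatus. Theorem 3(b) requires a very small residual aberration; for larger residuals we guarantee only the localization in Theorem 3(a). The model omits backlash, drift and nonlinear dependence of the phase on the controls. Including these effects and finding the optimal dependence on $m$ are natural next steps.

# Supplementary Information

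## S1. Concavity of the dithered signal

Fix a unit vector $v$ and put $g=v\cdot\psi$. Differentiating Eq. (4) gives

$$-v^T\nabla^2F_w\,v=\langle K(\Delta g)^2\cos\Delta\phi_x\rangle.\tag{S1}$$

Define

$$\mathcal E(s)=\frac1{\pi^2}\iint_{D\times D,\ \rho\le s}(\Delta g)^2\,dr\,dr'.$$

By Eq. (3), $\mathcal E(2)\ge2/(\kappa\beta)$. We use a standard chaining argument for nonlocal Poincaré inequalities (compare Ref. [12]).

**Lemma S1.** *For every integer $n\ge1$, $\mathcal E(ns)\le n^4\mathcal E(s)$.*

*Proof.* Let $\rho\le ns$ and put $\xi_j=r+(j/n)(r'-r)$. These points lie in $D$, and consecutive ones are at most $s$ apart. By the Cauchy–Schwarz inequality,

$$(\Delta g)^2\le n\sum_{j=0}^{n-1}\big(g(\xi_j)-g(\xi_{j+1})\big)^2.$$

The linear map $(r,r')\mapsto(\xi_j,\xi_{j+1})$ has Jacobian $n^{-2}$. Each of the $n$ terms in the sum therefore integrates to at most $n^2\pi^2\mathcal E(s)$. ∎

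We also use $e^{-1/2}\cos(3/8)>0.56$.

**Proof of Theorem 1(a).** The gradient $-\langle K\Delta\psi\sin\Delta\phi_x\rangle$ vanishes at $x^*$. Let $u=x-x^*$ lie in the stated ball, so that $|u|<3w/8$.

For $\rho\le2/n$ we have $|\Delta\psi|\le1/w$. Hence $K\ge e^{-1/2}$ and $|\Delta\phi_x|\le3/8$. By Lemma S1, these pairs contribute to Eq. (S1) at least

$$\frac{0.56}{\beta}\,\mathcal E(2/n)\ge\frac{0.56}{\beta n^4}\,\mathcal E(2)\ge1.12\,\mu.$$

The integrand can be negative only where $|u\cdot\Delta\psi|>\pi/2$. There

$$K\le e^{-\pi^2w^2/(8|u|^2)}\le e^{-w^2/|u|^2}\le e^{-8}\mu.$$

Since $\langle(\Delta g)^2\rangle\le2$, these pairs contribute at least $-2e^{-8}\mu$. The total exceeds $\mu$. ∎

**Proof of Theorem 1(b).** We split the pairs by their separation.

- For $\rho\le1/w$, we have $K\ge e^{-1/2}$ and $|\Delta\phi_x|\le3/8$. The contribution to Eq. (S1) is at least $0.56\,\mathcal E(1/w)/\beta$.
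- For $1/w<\rho\le t/w$, we have $|\Delta\phi_x|\le3/2<\pi/2$. The contribution is nonnegative.
- For $j\ge t$, Lemma S1 shows that the shell $j/w<\rho\le(j+1)/w$ contributes at least $-\beta e^{-j^2/2}(j+1)^4\mathcal E(1/w)$.

By the definition of $t$, the shells together contribute at least $-\mathcal E(1/w)/(4\beta)$. For $\beta=1$, the sum starting at $j=4$ is below $0.22$, so $t=4$. We obtain

$$-v^T\nabla^2F_w\,v\ge0.3\,\mathcal E(1/w)/\beta.$$

Lemma S1 with $n=\lceil2w\rceil$ gives $\mathcal E(1/w)\ge2/(\kappa\beta n^4)>0$. For $w\ge1$ we have $n\le3w$, which gives the stated $\mu$.

Finally, use $W\le\beta/\pi^2$ and extend the integral over $r-r'$ to the plane. This gives

$$\langle K\rangle\le2\beta/w^2,\qquad\langle K\rho^2\rangle\le4\beta/w^4.\tag{S2}$$

Since $|\Delta g|\le L\rho$, Eq. (S1) is at most $H$ in absolute value. ∎

## S2. Convergence with reproducible actuators

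Suppose stage $k$ starts within $R_k$ of $x^*$. The ball onto which $\Pi_k$ projects contains $x^*$ and lies within $2R_k$ of it.

Put $n_k=\lceil2Lw_k\rceil\le\lceil2LqR\rceil$. The choice of $q$ gives $\sqrt{8+\ln(1/\mu_k)}\le q/2$, so the radius in Theorem 1(a) is at least $2R_k$. At every iterate, therefore,

$$\nabla F_{w_k}(x)\cdot(x-x^*)\le-\mu_k|x-x^*|^2.$$

Gaussian integration by parts shows that $Y_jy_j/w_k^2$ has conditional mean $\nabla F_{w_k}(x^{(j)})$. Since $0\le S\le1$, its second moment is at most $V=m(1+\sigma^2+\gamma)/w_k^2$.

We now follow the usual analysis of stochastic gradient ascent [13]. Let $a_j=\mathbb E|x^{(j)}-x^*|^2$. Projection does not increase the distance to $x^*$, so

$$a_{j+1}\le\frac{j-1}{j+1}\,a_j+\frac{V}{\mu_k^2(j+1)^2}.$$

Multiplying by $j(j+1)$ and summing over $j\le J$ gives $a_{J+1}\le V/[\mu_k^2(J+1)]$. By Markov's inequality and Eq. (6), the stage ends farther than $R_k/2$ from $x^*$ with probability at most $p/k_{\max}$.

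With probability at least $1-p$ all stages succeed, and then $|x-x^*|^2\le\epsilon$. Equations (2) and (3) give

$$1-S\le\tfrac12\langle(\Delta\phi_x)^2\rangle\le|x-x^*|^2\le\epsilon.$$

It remains to sum the $J_k$, in which $\mu_k^{-2}=\kappa^2\beta^4n_k^8$. If $w_k=qR_k$, then $n_k\le4Lw_k$, and

$$\frac{n_k^8}{w_k^2R_k^2}\le4^8q^6L^8R_k^4.$$

Otherwise $n_k=1$, and the same ratio equals $4L^2/R_k^2$. Every stage has $\sqrt\epsilon<R_k\le R$, so the two geometric sums give Eq. (7). ∎

## S3. Convergence with open-loop actuators

### One stage

**Lemma S2.** *Let $\|\nabla^2F\|\le H$ everywhere, and let $\nabla F(x_c)=0$. Suppose $-\nabla^2F\succeq\mu I$ within distance $2\sqrt\chi\,a$ of $x_c$, where $\mu=H/\chi$. Put $b=a/(1440\,m^{3/2}\Gamma^5\chi)$, and suppose all readings have error at most $Hb^2$. Starting within $a$ of $x_c$, after $\lceil2\sqrt\chi\,a/b\rceil$ sweeps the controls are within $a/8$ of $x_c$.*

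*Proof.* Consider a sweep starting at $x$, and put $d=3\Gamma^3b$. The first move of a control has size between $b/\Gamma$ and $\Gamma b$. The second has size between $2\Gamma b$ and $2\Gamma^3b$. The net displacement $d_i$ of control $i$ thus has the sign of the observed change, and

$$\Gamma b\le|d_i|\le d.$$

All points visited during the sweep lie within $d\sqrt m$ of $x$. Each partial derivative therefore stays within $Hd\sqrt m$ of its value at $x$. By the mean value theorem, the observed change has the sign of $\partial_iF(x)$ whenever $|\partial_iF(x)|>Hd\sqrt m+2\Gamma Hb$. This holds if $|\partial_iF(x)|>\theta=2Hd\sqrt m$.

Whether or not $|\partial_iF(x)|$ exceeds $\theta$, it follows that

$$\partial_iF(x)\,d_i\ge\Gamma b\,|\partial_iF(x)|-2d\theta.$$

Sum over $i$ and subtract the Taylor remainder, which is at most $Hmd^2/2$. The endpoint $x'$ of the sweep satisfies

$$F(x')-F(x)\ge\Gamma b\,|\nabla F(x)|-5m^{3/2}Hd^2=\Gamma b\left(|\nabla F(x)|-\frac{\mu a}{32}\right).\tag{S3}$$

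In the concavity ball define $z=\sqrt{2[F(x_c)-F(x)]/\mu}$. The Hessian bounds give

$$|x-x_c|\le z\le\sqrt\chi\,|x-x_c|,\qquad|\nabla F(x)|\ge\mu z.$$

If $z\le\sqrt\chi\,a$, the whole sweep stays in this ball, because $d\sqrt m\le a$. Equation (S3) then gives

$$z'^2\le z^2-2\Gamma b\,(z-a/32).$$

If $z\ge a/16$, this implies $z'\le z-b/2$. If $z<a/16$, it implies $z'^2\le a^2/256+\Gamma ba/16<a^2/64$. Initially $z\le\sqrt\chi\,a$, and this bound is preserved. After the stated number of sweeps, $z\le a/8$. ∎

The parameters of Sec. V are those of Lemma S2 with $a=2R_k$.

We need one more fact. Let $F$ be $\mu$-strongly concave on a closed ball centered at $x^*$, and let $x_c$ maximize it on that ball. Then $\nabla F(x_c)\cdot(x_c-x^*)\ge0$, so

$$\mu|x_c-x^*|^2\le[\nabla F(x^*)-\nabla F(x_c)]\cdot(x_c-x^*)\le|\nabla F(x^*)|\,|x_c-x^*|.$$

Hence

$$|x_c-x^*|\le|\nabla F(x^*)|/\mu.\tag{S4}$$

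If this bound is smaller than the radius, $x_c$ is an interior critical point.

### Dithered stages

Assume for now that all readings meet their accuracy. Suppose stage $k$ starts within $R_k$ of $x^*$, with $R_k>\max(R_c,4\chi\Lambda_0)$. Then $w_k\ge t\ge4$.

Within $5\sqrt\chi R_k$ of $x^*$, the slope of $\phi_x$ is at most

$$\Lambda_0+5\sqrt\chi LR_k\le6\sqrt\chi LR_k=\frac{w_k}{2t}.$$

Theorem 1(b) therefore applies on this ball. By Eq. (S2),

$$|\nabla F_{w_k}(x^*)|\le L\Lambda_0\langle K\rho^2\rangle\le H\Lambda_0.$$

Equation (S4) gives a critical point with $|x_c-x^*|\le\chi\Lambda_0\le R_k/4$. The ball of radius $4\sqrt\chi R_k$ around $x_c$ lies inside the concavity ball, and the stage starts within $2R_k$ of $x_c$.

By Lemma S2, the stage ends within $R_k/4$ of $x_c$, and hence within $R_{k+1}$ of $x^*$. Induction proves Theorem 3(a).

### Undithered stages

Let $\Lambda_0\le R_c/(6\chi)$. Within $5\sqrt\chi R_c$ of $x^*$ the slope is at most $1/2$, so $\cos\Delta\phi_x\ge1/2$. Equation (S1) with $K=1$ gives

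$$-\nabla^2S\succeq I/\kappa\succeq(2/\chi)I$$

on this ball, and $\|\nabla^2S\|\le2$ everywhere.

Since $|\Delta\eta|\le2\Lambda_0$, Eq. (3) gives $|\nabla S(x^*)|\le2\sqrt2\Lambda_0$. By Eq. (S4), the maximizer $x_c$ of $S$ on the ball lies within $\sqrt2\chi\Lambda_0<R_c/4$ of $x^*$.

The first undithered stage has $R_c/2<R_k\le R_c$, so it starts within $2R_k$ of $x_c$. Lemma S2 applies with $H=2$ and ends the stage within $R_k/4\le2R_{k+1}$ of $x_c$. It therefore applies to each later stage, with the same $x_c$. At termination,

$$S(x)\ge S(x_c)-|x-x_c|^2\ge S(x^*)-\epsilon.$$

This proves Theorem 3(b).

### Number of measurements

Suppose single measurements have variance at most $V$. Take the median of $\lceil8\ln(1/p')\rceil$ independent means, each of $\lceil4V/\nu^2\rceil$ measurements. By the Chebyshev and Hoeffding inequalities, its error exceeds $\nu$ with probability at most $p'$.

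Below, $P$ denotes a polynomial in $m,L,\kappa,\beta,\Gamma$ that may change from line to line. Each stage uses at most $P$ readings, and there are at most $P\ln(2R/\epsilon)$ stages. Choose $p'$ to be $p$ divided by the total number of readings. All readings are then accurate with probability at least $1-p$.

In a dithered stage, $\nu=Hb_k^2\ge1/(PR_k^2)$. Using $S^2\le S$, Eq. (S2) and $w_k\ge R_k$, we have at every position

$$\mathbb EY^2\le\sigma^2+(1+\gamma)F_{w_k}\le\sigma^2+2\beta(1+\gamma)/R_k^2.$$

The stage therefore costs at most $P[1+\sigma^2R_k^4+(1+\gamma)R_k^2]\ln(2/p')$ measurements.

In an undithered stage, $\nu\ge R_k^2/P$ and $V=\sigma^2+\gamma$. The cost is at most $P[1+(\sigma^2+\gamma)R_k^{-4}]\ln(2/p')$, and $R_k\ge\min(R_c,\sqrt\epsilon)/2$. Summing over the stages gives Eq. (9). ∎

## S4. Lower bounds

We use two standard facts [14]. The first is Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$, between the total variation distance and the relative entropy. The second concerns two hypotheses that predict means $S_j$ and $S_j'$ for the $j$th adaptive measurement. In Gaussian noise, the laws of the full record satisfy

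$$\mathrm{KL}=\frac1{2\sigma^2}\,\mathbb E\sum_j(S_j-S_j')^2,$$

with the expectation taken under the first hypothesis.

### Cost of capture

Start at $x=0$, and draw $x^*$ from $\mathcal N(0,s^2I_5)$ with $s=R/10$. Markov's inequality gives $|x^*|\le R$ with probability at least $0.95$. The algorithm thus succeeds with average probability above $0.71$.

Fix any applied phase pattern. We claim that, on averaging over $x^*$,

$$\mathbb ES\le2/s^2,\qquad\mathbb ES^2\le Cs^{-4}\ln s.\tag{S5}$$

Write $S$ as a double pupil integral, average over $x^*$, and take absolute values. The applied pattern drops out, leaving $\mathbb ES\le\langle e^{-s^2|\Delta\psi|^2/2}\rangle$. Since $|\Delta\psi|\ge\rho$, Eq. (S2) gives the first bound.

In the same way,

$$\mathbb ES^2\le\pi^{-4}\int_{D^4}e^{-s^2|\Omega|^2/2}\,d\xi_1\cdots d\xi_4,\qquad\Omega=\psi(\xi_1)-\psi(\xi_2)+\psi(\xi_3)-\psi(\xi_4).$$

Put $h=\xi_1-\xi_2$, $h'=\xi_1-\xi_4$ and $f=\xi_1-\xi_2+\xi_3-\xi_4$. Then $|\Omega|^2=|f|^2+\|M\|_F^2$, where

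$$M=\sum_{i=1}^4(-1)^{i+1}\xi_i\xi_i^T=hh'^T+h'h^T+\xi_3f^T+f\xi_3^T-ff^T.$$

The first two terms on the right together have Frobenius norm at least $\sqrt2|h||h'|$. The last three have norm at most $6|f|$, since $|f|\le4$. Hence $\sqrt2|h||h'|\le\|M\|_F+6|f|$, which implies

$$|f|^2+|h|^2|h'|^2\le20|\Omega|^2.$$

The change of variables to $(\xi_1,f,h,h')$ has unit Jacobian. Integrating over $\xi_1$, $f$ and $h'$ gives

$$\mathbb ES^2\le\frac C{s^2}\int_{|h|\le2}\min\left(1,\frac1{s^2|h|^2}\right)dh\le Cs^{-4}\ln s.$$

This proves Eq. (S5).

Now run the algorithm with the light switched off. Its settings and output are then independent of $x^*$. By Eq. (S5), that output has $S\ge1/2$ with probability at most $4/s^2\le0.04$. The dark and illuminated records must therefore be at an average total variation distance above $1/2$.

For Gaussian noise, the average relative entropy of the dark record with respect to the illuminated one is at most $CNs^{-4}(\ln s)/\sigma^2$. By the Pinsker and Jensen inequalities it must exceed $1/2$. This gives $N\ge c\sigma^2R^4/\ln R$.

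For photon counting, the two runs can be coupled to agree until the first photon is detected. By Eq. (S5), the average probability of any detection is at most $2N/(\gamma s^2)$. This must exceed $1/2$, so $N\ge\gamma s^2/4=\gamma R^2/400$. Theorem 4(a) follows. ∎

### Cost of accuracy

Take $\psi=(r_1,r_2,|r|^2)$ and $u=x-x^*$. The function $S$ has a nondegenerate maximum at $u=0$ and is below 1 elsewhere. It tends to zero as $|u|\to\infty$, by van der Corput's lemma applied along chords of the pupil. There is therefore an absolute constant $C_0$ such that, for small $\epsilon$, $S\ge1-\epsilon$ implies

$$|u_3|<a_0=C_0\sqrt\epsilon.$$

By Eq. (3), $|\partial_3S|\le\sqrt2$ and $|\partial_3^2S|\le2$. Inverting the pupil shows that $S$ is even in $(u_1,u_2)$. It is also even in $u$, and hence even in $u_3$. Thus $|\partial_3S|\le2|u_3|$ for all values of the tilts.

Let $\tau$ be the sum of all focus commands so far. Consider two systems with the same tilt errors and with focus errors

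$$u_3^\pm=\tau\pm h(\tau),\qquad h(\tau)=\max(0,\,a_0-\delta|\tau|).$$

We take $\delta=0$ for a reproducible actuator and $\delta=1-1/\Gamma>0$ for an open-loop one. In both systems every step has a gain in $[1-\delta,1+\delta]\subset[1/\Gamma,\Gamma]$, so both are admissible.

For every $\tau$,

$$\max(|u_3^+|,|u_3^-|)=|\tau|+h(\tau)\ge a_0.$$

No final value of $\tau$ succeeds in both systems. Their records must therefore be at total variation distance at least $1/2$, which requires $\mathrm{KL}\ge1/2$.

For $\delta=0$, the two Strehl ratios differ by at most $2\sqrt2a_0$. Hence $N\ge\sigma^2/(8a_0^2)$.

For $\delta>0$, they differ only when $|\tau|<a_0/\delta$. In that range $|\tau|+h\le a_0/\delta$, so

$$|S^+-S^-|\le4h\,(|\tau|+h)\le4a_0^2/\delta.$$

Hence $N\ge\sigma^2\delta^2/(16a_0^4)$. Substituting $a_0=C_0\sqrt\epsilon$ proves Theorem 4(b). ∎
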